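\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Wigner's Theorem for Arbitrary Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The direct product decompositions of a set $X$ form an orthomodular poset $\Fact(X)$, a counterpart of the lattice of closed subspaces of a Hilbert space. Harding proved an analog of Wigner's theorem in this setting: if $X$ is infinite, each automorphism of $\Fact(X)$ comes from a permutation of $X$. Hannan and Harding had proved this for $|X|=27$, and conjectured it when $|X|$ has at least three odd prime factors.

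We determine the automorphism group of $\Fact(X)$ for every set $X$. For $|X|>1$, the analog of Wigner's theorem holds exactly when $X$ is infinite, or $|X|$ has at least three prime factors and is not a power of two. In these cases every automorphism of the order alone comes from a permutation. For $|X|=2^m\geq 16$ the group is the wreath product $\Alt(X)\wr C_2$. This proves the conjecture and answers two questions of Harding.
\end{abstract}

\maketitle

\section{Introduction}

In the form given to it by Uhlhorn \cite{Uhlhorn}, Wigner's theorem recovers the unitary and anti-unitary operators of a Hilbert space of dimension at least three, up to phase, from the orthogonality of its subspaces. A closed subspace is the same thing as a splitting of the space into two factors. Harding \cite{H96} showed that the splittings of many other structures also form orthomodular posets. The most basic instance is the orthomodular poset $\Fact(X)$ of decompositions $X\simeq P\times W$ of a set. Permutations act on decompositions, so there is a homomorphism
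\[\Gamma:\Perm(X)\to\Aut(\Fact(X)).\]
The analog of Wigner's theorem for $X$ is the statement that $\Gamma$ is an isomorphism.

This statement was proved for infinite $X$ in \cite{H18}. That paper asks for which sets it holds, and whether an automorphism of the underlying poset must preserve the orthocomplementation. We answer both questions. Throughout, sets that are being decomposed are non-empty, and prime factors are counted with multiplicity. Call $X$ \emph{large} if it is infinite or $|X|$ has at least three prime factors.
\vspace{2ex}

\noindent{\bf Main Theorem} {\em
Let $X$ be a large set. If $\alpha:\Fact(X)\to\Fact(Y)$ is an order isomorphism, then $|X|=|Y|$ and $\alpha$ preserves the orthocomplementation. Further,
\begin{enumerate}
\item if $|X|$ is not a finite power of $2$, then each order automorphism of $\Fact(X)$ is $\Gamma(\sigma)$ for a unique permutation $\sigma$ of $X$;
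\item if $|X|=2^m$ with $4\leq m<\infty$, then $\Aut(\Fact(X))\simeq\Alt(X)\wr C_2$;
\item if $|X|=8$, then $\Aut(\Fact(X))\simeq(\PGL_3(2)\rtimes C_2)\wr S_{30}$.
\end{enumerate}}
\vspace{2ex}

When $X$ is not large, $\Fact(X)$ has height at most two and its automorphisms are easily listed; see Section~10. So the theorem completes the description for all sets.

The closest earlier results are those of \cite{HH} and \cite{H18}. Hannan and Harding \cite{HH} found $\Aut(\Fact(X))$ when $|X|$ has at most two prime factors, when $|X|=8$, and when $|X|=27$. In particular, what is new for $|X|=8$ is only the statement about order isomorphisms. They conjectured that $\Gamma$ is an isomorphism when $|X|$ has at least three odd prime factors, and this is contained in (1). The proof for infinite sets in \cite{H18} rests on the 27-element case, and like that case it passes through a poset of regular equivalence relations. For vector spaces, automorphisms of posets of decompositions were studied by Ovchinnikov \cite{Ovchinnikov} and Chevalier \cite{Chevalier}.

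Our proof treats finite and infinite sets together, and uses neither the 27-element theorem nor the theorem for infinite sets. As in \cite{HH}, we look at the elements orthogonal to several given ones. We compute these by a device borrowed from operator algebras: a decomposition is encoded by a system of matrix units, and orthogonality becomes commutation. The exception at powers of two comes from a parity obstruction of a kind familiar for permutations of bit strings \cite{CG}.

Sections~2 and~3 give background on decompositions and on permutations. Section~4 states a rigidity theorem for orthogonality graphs and two auxiliary results, and derives part (1) from them. The auxiliary results are proved in Section~5, and the rigidity theorem in Sections~6 to~8. Section~9 treats powers of two, and Section~10 records consequences and what remains open.

\section{Preliminaries about decompositions}

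We follow the conventions of \cite{H18} and assume the axiom of choice. Every positive integer is regarded as a divisor of every infinite cardinal. The least and greatest equivalence relations on a set are $\Delta$ and $\nabla$.

\begin{defn}
The elements of $\Fact(X)$ are the pairs $x=(\theta_x,\theta'_x)$ of equivalence relations on $X$ with $\theta_x\cap\theta'_x=\Delta$ and $\theta_x\circ\theta'_x=\nabla$. We set $0=(\nabla,\Delta)$, $1=(\Delta,\nabla)$ and $x^\perp=(\theta_x',\theta_x)$. We write $x\leq y$ if $\theta_y\subseteq\theta_x$, $\theta'_x\subseteq\theta'_y$, and $\theta_y$ permutes with $\theta'_x$.
\end{defn}

So the orthogonality relation $x\perp y$, meaning $x\leq y^\perp$, holds iff
\begin{equation}\label{orth}
\theta'_y\subseteq\theta_x,\qquad \theta'_x\subseteq\theta_y,\qquad \theta'_x\circ\theta'_y=\theta'_y\circ\theta'_x.
\end{equation}
For a bijection $\sigma:X\to Y$ we write $\sigma x=(\sigma(\theta_x),\sigma(\theta'_x))$.

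\begin{defn}
The levels of $x$ are the blocks of $\theta_x$, and the fibers of $x$ are the blocks of $\theta'_x$. The degree of $x$ is its number of levels, which is also the size of each fiber. The set of elements of degree $d$ is $F_d(X)$.
\end{defn}

Each level meets each fiber in one point. Letting $P$ be the set of levels and $W$ the set of fibers, we may write $X=P\times W$, with levels $\{i\}\times W$ and fibers $P\times\{w\}$. We call these \emph{coordinates for $x$}. The stabilizer of $x$ in $\Perm(X)$ is $\Perm(P)\times\Perm(W)$, and $\Perm(X)$ is transitive on $F_d(X)$ for finite $d$. The next result is the description of intervals in \cite{HY}, written in coordinates.

\begin{prop}\label{interval}
Let $X=P\times W$ be coordinates for $x$. The following are degree preserving order isomorphisms.
\begin{align*}
\Fact(P)&\to[0,x], & (\lambda,\lambda')&\mapsto(\lambda\times\nabla,\lambda'\times\Delta),\\
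\Fact(W)&\to[0,x^\perp], & (\mu,\mu')&\mapsto(\nabla\times\mu,\Delta\times\mu').
\end{align*}
\end{prop}

Thus the height of an element of finite degree $d$ is the number of prime factors of $d$, and elements of infinite degree have infinite height. The atoms are the elements of prime degree, and those of degree $p$ are called $p$-atoms. A set $X$ is large iff $\Fact(X)$ has a 4-element chain.

If $x\perp y$, then $y$ gives a decomposition $W=Q\times R$. So $X=P\times Q\times R$, where the first coordinate indexes the levels of $x$ and the second those of $y$. Along a fiber of $x$ only the first coordinate varies, and along a fiber of $y$ only the second. We call these \emph{coordinates for $(x,y)$}.

The following is a variant of the atomicity result in \cite[Section~5]{H18}.

\begin{prop}\label{determine}
Let $X=D\times V$ be coordinates for $z$, and let $G\leq\Perm(D)$ be $2$-transitive. If $S$ is a non-empty $G$-invariant set of non-zero elements beneath $z$, then
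\[\theta_z=\bigcap_{x\in S}\theta_x\qquad\mbox{and}\qquad\theta'_z=\bigcup_{x\in S}\theta'_x.\]
In particular, two elements with the same non-empty set of $p$-atoms beneath them are equal.
\end{prop}

\begin{proof}
A member of $S$ corresponds to some $(\lambda,\lambda')\in\Fact(D)$ with $\lambda\neq\nabla$ and $\lambda'\neq\Delta$. By 2-transitivity, the images of $\lambda$ under $G$ have intersection $\Delta$, and those of $\lambda'$ have union $\nabla$. For the last statement take $G=\Perm(D)$.
\end{proof}

We now introduce the matrix units. Partial maps are composed as relations, so an equation $st=ts$ includes equality of domains. The identity map of a subset $U$ is written $1_U$. A partial injection $t$ commutes with $1_U$ iff $a\in U\Leftrightarrow t(a)\in U$ for all $a$ in the domain of $t$.

\begin{defn}
For levels $L,L'$ of $x$, possibly equal, the bijection $L\to L'$ that keeps each point in its fiber is called a transport of $x$. We view it as a partial injection of $X$.
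\end{defn}

\begin{prop}\label{transport}
We have $x\perp y$ iff each transport of $x$ commutes with each transport of $y$.
\end{prop}

\begin{proof}
If $x\perp y$, the transports of $x$ and of $y$ act on different coordinates of $P\times Q\times R$, so they commute. Conversely, suppose they commute. For a level $L$ of $x$ the map $1_L$ is a transport, so $L$ is a union of fibers of $y$. Thus $\theta'_y\subseteq\theta_x$, and likewise $\theta'_x\subseteq\theta_y$. Since $\theta'_x$ and $\theta'_y$ are the unions of the transports of $x$ and of $y$, they permute. This gives (\ref{orth}).
\end{proof}

\section{Preliminary results about permutations}

For a set $Z$ with at least three elements, let $A(Z)$ be $\Alt(Z)$ if $Z$ is finite and $\Perm(Z)$ if $Z$ is infinite. Permutations of a subset are extended by the identity. We use two standard facts.
\begin{enumerate}
\item[(A)] The group $A(Z)$ is the commutator subgroup of $\Perm(Z)$, and is generated by the permutations of order three.
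\item[(B)] The groups $A(Z_1)$ and $A(Z_2)$ generate $A(Z_1\cup Z_2)$ if $Z_1,Z_2$ are finite and intersect, or if they are infinite and $|Z_1\cap Z_2|=|Z_1\cup Z_2|$.
\end{enumerate}
The finite cases are elementary. The infinite case of (A) follows from the Baer--Schreier--Ulam theorem \cite[Section~8.1]{DM}, by which no proper normal subgroup of $\Perm(Z)$ has an element without fixed points. For the infinite case of (B) see \cite{DNT,MN}.

\begin{prop}\label{generate}
Let $I$ be finite, $|R|\geq 3$, and $H\leq\Perm(I\times R)$. For distinct $i,j\in I$, write $i\to j$ if for each $U\subseteq R$ some element of $H$ maps $\{i\}\times R$ onto
\[(\{i\}\times(R\setminus U))\cup(\{j\}\times U).\]
Suppose $H$ contains $A(\{i_0\}\times R)$ and each element of $I$ can be reached from $i_0$ along arrows. Then $H$ contains $A(I\times R)$.
\end{prop}

\begin{proof}
Suppose $H$ contains $A(\{i\}\times R)$ and $i\to j$. By conjugation, $H$ contains $A(Z)$ for each set $Z$ of the displayed form. Taking $U=R$ gives $A(\{j\}\times R)$. Next take $U$ non-empty and proper, with $|U|=|R\setminus U|$ if $R$ is infinite. Then (B) gives $A(\{i,j\}\times R)\leq H$. Repeated use of this and (B) gives the result.
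\end{proof}

For finite sets, the next result is the classical description of isomorphisms of Kneser graphs. We include a proof that covers infinite sets. A $q$-set is a set with $q$ elements.

\begin{prop}\label{kneser}
Let $q,\bar q\geq 2$ be integers, $|W|\geq 3q$ and $|\bar W|\geq 3\bar q$. Let $f$ be a bijection from the $q$-subsets of $W$ to the $\bar q$-subsets of $\bar W$ that preserves disjointness in both directions. Then $q=\bar q$, and $f$ is induced by a bijection $W\to\bar W$.
\end{prop}

\begin{proof}
For $q$-sets $T,U,V$, we have $T\subseteq U\cup V$ iff each $q$-set disjoint from $U$ and $V$ is disjoint from $T$. So $f$ maps the $q$-subsets of $U\cup V$ onto the $\bar q$-subsets of $f(U)\cup f(V)$. For $U\neq V$ the least possible number of these subsets is $q+1$, hence $q=\bar q$. It also follows that $f(U\cup V)=f(U)\cup f(V)$ extends $f$ to a bijection between the subsets with sizes from $q$ to $2q$. This extension preserves size, and preserves inclusion in both directions.

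For a $q$-set $U$, define a bijection $\sigma_U:W\setminus U\to\bar W\setminus f(U)$ by
\[f(U\cup\{w\})=f(U)\cup\{\sigma_U(w)\}.\]
Suppose $|U\cup V|=q+1$ and $w\notin U\cup V$. Then $\sigma_U(w)$ and $\sigma_V(w)$ both equal the one point of $f(U\cup V\cup\{w\})\setminus f(U\cup V)$. Any two $q$-sets that avoid $w$ are joined by one-point exchanges that avoid $w$. So $\sigma(w)=\sigma_U(w)$ does not depend on $U$. Any two points of $W$ avoid some $U$, and any point of $\bar W$ avoids some $f(U)$, so $\sigma$ is a bijection. It maps $W\setminus U$ onto $\bar W\setminus f(U)$, hence $U$ onto $f(U)$.
\end{proof}

\begin{defn}
A cut of a set $R$ is a map $1_U$ with $\emptyset\neq U\subsetneq R$. A rotation of $R$ is a permutation of prime order with no fixed points. A test is a cut or a rotation. Cuts $1_U,1_V$ are equivalent if $V=U$ or $V=R\setminus U$, and rotations are equivalent if they generate the same group. No cut is equivalent to a rotation.
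\end{defn}

Equivalent tests commute with the same partial injections.

\begin{prop}\label{tests}
Let $R$ be a set.
\begin{enumerate}
\item Any point of $R$ is sent to any other by some rotation. The rotations that commute with a given rotation generate a transitive group.
\item Let $t$ be a test, and let $s$ be a cut or a non-identity permutation. If each cut and each permutation that commutes with $t$ commutes with $s$, then $s$ is a test equivalent to $t$.
\item If $|R|\geq 3$, a test $s$ is a cut iff there is a test $t$, not equivalent to $s$, such that each test that commutes with $t$ commutes with $s$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Partition $R$ into sets of one prime size, with the two given points in the same set, and choose suitable cycles on these sets. Now let $t$ be a rotation of order $\ell$, and write $R=\mathbb{Z}_\ell\times V$ with $t(i,v)=(i+1,v)$. For each rotation $h$ of $V$, the rotation $1\times h$ commutes with $t$. These and $t$ generate a transitive group.

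(2) First let $t$ be a rotation, written as above. In this case we use the hypothesis only for tests. By (1), $s$ is not a cut. If $|V|>1$, then $s$ commutes with the cuts given by the cycles of $t$. So in any case $s$ preserves these cycles. As $s$ commutes with $t$, we have $s(i,v)=(i+c_v,v)$ for some $c_v\in\mathbb{Z}_\ell$. As $s$ commutes with each $1\times h$, the value $c_v$ is constant. So $s$ is a non-trivial power of $t$.

Now let $t=1_U$. Then $s$ commutes with each cut $1_{\{\rho\}}$, which a non-identity permutation cannot do. So $s=1_V$. Each transposition inside $U$ or inside $R\setminus U$ preserves $V$, so $V$ is $U$ or $R\setminus U$.

(3) If $s$ is a cut, choose $t=1_{\{\rho\}}$ not equivalent to $s$. The tests that commute with $t$ are the cuts, and these commute with $s$. Conversely, let $s$ be a rotation, and suppose each test that commutes with $t$ commutes with $s$. Then $t$ is not a cut, since $s$ does not commute with $1_{\{\rho\}}$. So $t$ is a rotation, and the proof of (2) shows that it is equivalent to $s$.
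\end{proof}

\section{Outline of the proof}

Here we state three results whose proofs occupy Sections~5 to~8, and show how they yield the Main Theorem apart from the powers of two.

\begin{defn}
For integers $p,q\geq 2$, let $G_{p,q}(X)$ be the bipartite graph with left vertex set $F_p(X)$, right vertex set $F_q(X)$, and the orthogonal pairs as edges. If $p=q$ the two sides are disjoint copies of one set. An isomorphism $G_{p,q}(X)\to G_{\bar p,\bar q}(Y)$ is a pair of bijections $\varphi:F_p(X)\to F_{\bar p}(Y)$ and $\psi:F_q(X)\to F_{\bar q}(Y)$ with $x\perp y$ iff $\varphi x\perp\psi y$.
\end{defn}

\begin{thm}\label{rigid}
Suppose $pq$ divides $|X|$ and $|X|\geq 3pq$. Let $(\varphi,\psi):G_{p,q}(X)\to G_{\bar p,\bar q}(Y)$ be an isomorphism. Then $\bar p=p$, $\bar q=q$, and on each connected component $(\varphi,\psi)$ is induced by a bijection $X\to Y$.
\end{thm}

\begin{prop}\label{components}
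Suppose $pq$ divides $|X|$ and $|X|\geq 3pq$. Then $G_{p,q}(X)$ is connected unless $X$ is finite and $p,q$ are both even. In that case it has two components, and their left vertex sets are the two orbits of $\Alt(X)$ on $F_p(X)$.
\end{prop}

\begin{prop}\label{types}
Let $X$ be large and let $\alpha:\Fact(X)\to\Fact(Y)$ be an order isomorphism. Two atoms have the same degree iff their images under $\alpha$ have the same degree.
\end{prop}

The reason for using a bipartite graph is the following. For an order isomorphism $\alpha$, set $\alpha^*(z)=\alpha(z^\perp)^\perp$. Then $\alpha^*$ is an order isomorphism, $\alpha^{**}=\alpha$, and
\[x\perp y\quad\mbox{iff}\quad\alpha x\perp\alpha^*y.\]
Suppose $X$ is large and $|X|\neq 8$. Let $p=q=2$ if $X$ is infinite, and otherwise let $p\leq q$ be the two smallest prime factors of $|X|$. Then $pq$ divides $|X|$ and $|X|\geq 3pq$. By Proposition~\ref{types}, $(\alpha,\alpha^*)$ restricts to an isomorphism from $G_{p,q}(X)$ to some $G_{\bar p,\bar q}(Y)$, and Theorem~\ref{rigid} applies to it.

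\begin{prop}\label{size}
If $X$ is large and $\Fact(X)$ is order isomorphic to $\Fact(Y)$, then $|X|=|Y|$.
\end{prop}

\begin{proof}
The set $Y$ is also large. Unless both sets have 8 elements, the remarks above apply to the isomorphism or to its inverse, and give a bijection between $X$ and $Y$.
\end{proof}

A bijection $X\to Y$ induces an isomorphism that preserves $\perp$. So for the rest of the Main Theorem we need only consider order automorphisms.

\begin{thm}\label{partone}
If $X$ is large and $|X|$ is not a finite power of $2$, then each order automorphism $\alpha$ of $\Fact(X)$ is $\Gamma(\sigma)$ for a unique permutation $\sigma$.
\end{thm}

\begin{proof}
Uniqueness holds because $\Gamma$ is one-one unless $|X|$ is prime or 4 \cite[Section~3]{HH}. Choose $p,q$ as above. We first find a permutation $\sigma$ that agrees with $\alpha$ on $F_p(X)$. If $G_{p,q}(X)$ is connected, Theorem~\ref{rigid} provides it.

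Otherwise $X$ is finite and $p=q=2$. There are then permutations $\sigma_1,\sigma_2$ that agree with $\alpha$ on the two orbits $O_1,O_2$ of $\Alt(X)$ on $F_2(X)$. Let $d=2^j$ be the largest power of 2 dividing $|X|$, so $4\leq d<|X|$. The set $F_d(X)$ consists of the elements of height $j$ all of whose atoms are 2-atoms, so it is preserved by $\alpha$.

Let $X=D\times V$ be coordinates for some $z\in F_d(X)$. Since $|V|$ is odd, a transposition of $D$ gives an odd permutation of $X$. So for $i=1,2$ the set $S_i=\{x\in O_i:x\leq z\}$ is non-empty. It is invariant under the 2-transitive group $\Alt(D)$. For $x\in S_i$ we have $\sigma_ix\leq\alpha z$, so Proposition~\ref{determine} gives
\[\theta_{\alpha z}\subseteq\sigma_i(\theta_z)\qquad\mbox{and}\qquad\sigma_i(\theta'_z)\subseteq\theta'_{\alpha z}.\]
Comparing the sizes of blocks gives $\alpha z=\sigma_iz$. Hence $\sigma_1^{-1}\sigma_2$ is in the kernel of the action on $F_d(X)$. This kernel is normal in $\Perm(X)$, and does not contain $\Alt(X)$ since it preserves a non-trivial equivalence relation. As $|X|\geq 5$, the kernel is trivial. So we may take $\sigma=\sigma_1=\sigma_2$.

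Replacing $\alpha$ by $\Gamma(\sigma)^{-1}\alpha$, we may assume that $\alpha$ fixes each $p$-atom. Suppose $a,b$ are primes with $ab$ dividing $|X|$, and that an order automorphism $\beta$ fixes each $a$-atom. For a $b$-atom $y$, the elements $y^\perp$ and $\beta(y^\perp)$ have the same non-empty set of $a$-atoms beneath them. They are equal by Proposition~\ref{determine}. So $\beta^*$ fixes each $b$-atom.

Now let $b\neq p$ be a prime dividing $|X|$. Since $X$ is large, there is a prime $c$ with $pbc$ dividing $|X|$. Then $\alpha^*$ fixes each $c$-atom, and so $\alpha$ fixes each $b$-atom. Thus $\alpha$ fixes all atoms, and it is the identity by Proposition~\ref{determine}.
\end{proof}

\section{Components, and preservation of $p$-atoms}

\begin{proof}[Proof of Proposition~\ref{components}]
The graph has no isolated vertices, and coordinates show that $\Perm(X)$ is transitive on its edges. Let $X=P\times Q\times R$ be coordinates for an edge $(x,y)$, and let $H$ be generated by the stabilizers
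\[\Perm(P)\times\Perm(Q\times R)\qquad\mbox{and}\qquad\Perm(Q)\times\Perm(P\times R)\]
of $x$ and $y$. Each stabilizer is transitive on the edges at its vertex. So the $H$-orbit of $(x,y)$ is the edge set of its component, and the components correspond to the cosets of $H$.

Fix $i\in P$, $k\in Q$ and $h,h'\in\Perm(R)$. Let $g$ apply $h$ to the last coordinate of the points with first coordinate $i$, and fix the other points. Let $g'$ apply $h'$ to the last coordinate of the points with second coordinate $k$, and fix the other points. Then $g,g'\in H$. Their commutator acts as $[h,h']$ on $\{(i,k)\}\times R$ and is the identity elsewhere. By (A), $H$ contains $A(\{(i,k)\}\times R)$.

For any $U\subseteq R$, the group $H$ contains the permutations that apply a transposition of $P$, or one of $Q$, to just those points whose last coordinate is in $U$. So Proposition~\ref{generate} with $I=P\times Q$ gives $A(X)\leq H$. This settles the infinite case.

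Let $X$ be finite. Transpositions of $Q\times R$, $P\times R$, $P$ and $Q$ act on $X$ as products of $p$, $q$, $q|R|$ and $p|R|$ transpositions respectively. So $H=\Alt(X)$ if $p,q$ are both even, and $H=\Perm(X)$ otherwise.
\end{proof}

As in \cite[Section~6]{H18}, we tell atoms apart by counting the elements in intervals of height two.

\begin{proof}[Proof of Proposition~\ref{types}]
A set with $ab$ elements has $\mu(a,b)=(ab)!/(a!\,b!)$ decompositions of degree $a$. So for primes $a,b$, an element $z$ of degree $ab$ has $|[0,z]|=M(a,b)$, where $M(a,a)=2+\mu(a,a)$ and $M(a,b)=2+2\mu(a,b)$ for $a\neq b$. For integers $a,b\geq 2$,
\[\frac{\mu(a+1,b)}{\mu(a,b)}=b(ab+1)\cdots(ab+b-1)>2.\]
Thus $M$ is symmetric and strictly increasing in each argument.

For an $a$-atom $x$, the sizes of the intervals $[0,z]$ with $z>x$ of height two form the set
\[\Sigma(a)=\{M(a,b):b\mbox{ is prime and }ab\mbox{ divides }|X|\}.\]
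This set is an order invariant of $x$. Since $Y$ is large too, it suffices to show that $\Sigma(a)\neq\Sigma(a')$ whenever $a<a'$ are primes dividing the cardinality of a large set $X$.

If $X$ is infinite, this follows from $\min\Sigma(a)=M(a,2)$. Otherwise let $|X|=p_1\cdots p_n$ with $p_1\leq\cdots\leq p_n$ and $n\geq 3$. Then $\min\Sigma(a)$ is $M(p_1,a)$ if $a>p_1$, and is $M(p_1,p_2)$ if $a=p_1$. So the minima for $a$ and $a'$ differ unless $a=p_1$ and $a'=p_2$. In that case
\[\max\Sigma(a)=M(p_1,p_n)<M(p_2,p_n)=\max\Sigma(a').\qedhere\]
\end{proof}

\section{From the orthogonality graph to cuts and rotations}

We begin the proof of Theorem~\ref{rigid}. Write $N(v)$ for the set of neighbors of a vertex $v$ of $G_{p,q}(X)$. In this section $(x,y)$ is an edge with coordinates $X=P\times Q\times R$, and until Proposition~\ref{transfer} the size of $R$ is arbitrary. By Proposition~\ref{interval} we identify
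\[N(y)=F_p(P\times R)\qquad\mbox{and}\qquad N(x)=F_q(Q\times R).\]

\begin{defn}
Let $u\in F_p(P\times R)$, let $t$ be a transport of $u$, and let $i,j\in P$. The entry $t[i,j]$ is the partial injection of $R$ that sends $\rho$ to $\rho'$ iff $t(j,\rho)=(i,\rho')$. The set of all entries of all transports of $u$ is $E(u)$. For $v\in F_q(Q\times R)$, define $E(v)$ in the same way.
\end{defn}

These sets are closed under taking inverses, since the inverse of a transport is a transport.

\begin{prop}\label{entries}
For $u\in N(y)$ and $v\in N(x)$, we have $u\perp v$ iff each member of $E(u)$ commutes with each member of $E(v)$.
\end{prop}

\begin{proof}
Let $t$ and $t'$ be transports of $u$ and $v$. As partial maps of $X$, they leave unchanged the second and the first coordinate respectively. The parts of $tt'$ and $t't$ that go from $\{(j,l)\}\times R$ to $\{(i,k)\}\times R$ are $t[i,j]\,t'[k,l]$ and $t'[k,l]\,t[i,j]$. Now apply Proposition~\ref{transport}.
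\end{proof}

We use two kinds of special elements of $N(y)$.
\begin{itemize}
\item For $i\in P$ and $g\in\Perm(R)$, let $x_{i,g}$ be the image of $x$ under the permutation of $P\times R$ that acts as $g$ on $\{i\}\times R$ and fixes the other points. Then $E(x_{i,g})=\{\emptyset,1_R,g,g^{-1}\}$.
\item For $U\subseteq R$, choose distinct $i,j\in P$, and let $x_U$ be the image of $x$ under the permutation that exchanges $(i,\rho)$ and $(j,\rho)$ for all $\rho\in U$. Then $1_U\in E(x_U)\subseteq\{\emptyset,1_R,1_U,1_{R\setminus U}\}$.
\end{itemize}
Define $y_{k,g}$ and $y_U$ in $N(x)$ likewise. When $s$ is a permutation or a cut, $x_s$ and $y_s$ denote any of the corresponding special elements. For a partial injection $s$ of $R$, set
\[C(s)=\{v\in N(x):s\mbox{ commutes with each member of }E(v)\}.\]
If each of $s,t$ is a permutation or a cut, Proposition~\ref{entries} gives
\begin{equation}\label{special}
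C(s)=N(x)\cap N(x_s),\qquad\qquad y_t\in C(s)\ \mbox{ iff }\ st=ts.
\end{equation}

\begin{defn}
A trace at $(x,y)$ is a set $N(x)\cap N(u)$ with $u\in N(y)$ and $u\neq x$. It is maximal if it is not properly contained in another trace at $(x,y)$.
\end{defn}

\begin{prop}\label{maximal}
The maximal traces at $(x,y)$ are the sets $C(t)$ where $t$ is a test on $R$. Two tests give the same trace iff they are equivalent.
\end{prop}

\begin{proof}
By (\ref{special}), $C(s)$ is a trace whenever $s$ is a cut or a non-identity permutation. We claim that each trace $T=N(x)\cap N(u)$ lies in one of this form. If $E(u)\subseteq\{\emptyset,1_R\}$, then each of the $p$ levels of $u$ is a union of sets $\{i\}\times R$, hence is one of them, and the transports of $u$ fix the last coordinate. This would give $u=x$. So there is $s\in E(u)$ other than $\emptyset$ and $1_R$, and $T\subseteq C(s)$. If $s$ is not a permutation, one of $s^{-1}s$ and $ss^{-1}$ is a cut. Since each $E(v)$ is closed under inverses, $C(s)\subseteq C(s^{-1}s)\cap C(ss^{-1})$. This proves the claim.

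Let $T$ be maximal. By the claim, $T=C(s)$ with $s$ a cut or a non-identity permutation, and we need only consider the second case. If $s$ has no finite cycle, the cut given by one cycle of $s^2$ commutes with $s^2$ and not with $s$. Then $C(s)\subsetneq C(s^2)$ by (\ref{special}), contrary to maximality. So $s$ has a cycle of finite length $n$. Either $s^n$ is a non-identity permutation with a fixed point, or $s$ has a power of prime order. In both cases $s$ has a non-identity power $h$ that is a rotation or has a fixed point. A partial injection that commutes with $h$ commutes with $1_{\Fix(h)}$, where $\Fix(h)$ is the set of fixed points. So
\[C(s)\subseteq C(h)\subseteq C(1_{\Fix(h)}).\]
One of $h$ and $1_{\Fix(h)}$ is a test $t$, and maximality gives $T=C(t)$.

Conversely, let $t$ be a test and suppose $C(t)\subseteq C(s)$, where $s$ is a cut or a non-identity permutation. By (\ref{special}) and Proposition~\ref{tests}(2), $s$ is a test equivalent to $t$, so $C(s)=C(t)$. With the claim, this shows that $C(t)$ is maximal. It also proves the last statement.
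\end{proof}

From here to the end of Section~8 we assume the hypotheses of Theorem~\ref{rigid}. So $|R|\geq 3$. Write $\bar x=\varphi x$ and $\bar y=\psi y$, and let $Y=\bar P\times\bar Q\times\bar R$ be coordinates for $(\bar x,\bar y)$.

\begin{prop}\label{transfer}
We have $|\bar R|\geq 3$. The map $\psi$ gives a bijection from the maximal traces at $(x,y)$ to those at $(\bar x,\bar y)$. It matches traces of cuts with traces of cuts, and traces of rotations with traces of rotations.
\end{prop}

\begin{proof}
Traces are defined from the graph, so $\psi$ gives the stated bijection. By Proposition~\ref{maximal} it is a bijection $s\mapsto\bar s$ between equivalence classes of tests. A set with one point has no such classes, a set with two points has two, and a larger set has at least three. So $|\bar R|\geq 3$.

Interchanging the two sides of the graph, put $C'(t)=N(y)\cap N(y_t)$. Then $\varphi$ gives a second bijection $t\mapsto\hat t$ between classes of tests, with $\varphi(C'(t))=C'(\hat t)$. By (\ref{special}) and its mirror image,
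\begin{align*}
st=ts&\ \Leftrightarrow\ \psi(y_t)\in C(\bar s)\ \Leftrightarrow\ \bar x_{\bar s}\perp\psi(y_t)\\
&\ \Leftrightarrow\ \bar x_{\bar s}\in\varphi(C'(t))=C'(\hat t)\ \Leftrightarrow\ \bar s\,\hat t=\hat t\,\bar s.
\end{align*}
So the condition in Proposition~\ref{tests}(3) holds for $s$ iff it holds for $\bar s$.
\end{proof}

In particular, the inverse of $(\varphi,\psi)$ also satisfies the hypotheses of Theorem~\ref{rigid}.

\section{From cuts and rotations to bijections between sets of fibers}

Fix a left vertex $x$. Let $X=P\times W$ and $Y=\bar P\times\bar W$ be coordinates for $x$ and $\bar x$. Then $|W|\geq 3q$ and $|\bar W|\geq 3\bar q$, and $\psi$ maps $N(x)=F_q(W)$ onto $N(\bar x)=F_{\bar q}(\bar W)$. We show that this map comes from a bijection $W\to\bar W$.

\begin{defn}
For $\emptyset\neq U\subsetneq W$, let $S_U$ be the set of all $v\in F_q(W)$ such that $U$ is a union of fibers of $v$. A split is a non-empty set of this form. A split is small if it equals $S_U$ for a $q$-set $U$.
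\end{defn}

Suppose $y\in S_U$. In coordinates for $(x,y)$ we have $W=Q\times R$ and $U=Q\times U_0$ for some $U_0\subseteq R$. An element $v$ is in $S_U$ iff $1_U$ commutes with its transports, so $S_U=C(1_{U_0})$. Thus the splits are exactly the traces of cuts at the edges $(x,y)$ with $y\in N(x)$. By Proposition~\ref{maximal}, a split $S_U$ determines $U$ up to complement. By Proposition~\ref{transfer}, $\psi$ gives a bijection from the splits of $F_q(W)$ to those of $F_{\bar q}(\bar W)$.

\begin{prop}\label{small}
A split $S_U$ is small iff for each split $S_V$ that meets it, at most three splits contain $S_U\cap S_V$.
\end{prop}

\begin{proof}
Let $y\in S_U\cap S_V$, and write $U=Q\times U_0$ and $V=Q\times V_0$ in coordinates for $(x,y)$. Let $c$ be the number of cells in the partition of $R$ generated by $U_0$ and $V_0$. If a split $S_T$ contains $S_U\cap S_V$, it contains $y$, so $T=Q\times T_0$. For a transposition $g$ inside a cell we have $y_g\in S_U\cap S_V$, so $g$ preserves $T_0$ by (\ref{special}). Hence $T_0$ is a union of cells. Conversely, each non-empty proper union of cells gives a split that contains $S_U\cap S_V$. So there are exactly $2^{c-1}-1$ such splits.

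If $S_U$ is small, then $U_0$ or its complement is a singleton, and $c\leq 3$. If it is not small, take any $y\in S_U$, and let $V_0$ consist of one point of $U_0$ and one point of its complement. Then $c=4$.
\end{proof}

\begin{prop}\label{levels}
Let $y\in F_q(W)$ and let $w,w'$ be distinct points of $W$. They lie in the same level of $y$ iff there is a trace $C(g)$ of a rotation at $(x,y)$ such that no member of $C(g)$ has $w,w'$ in the same fiber.
\end{prop}

\begin{proof}
Write $w=(k,\rho)$ and $w'=(l,\rho')$ in $Q\times R$. If $k=l$, choose a rotation $g$ with $g(\rho)=\rho'$. For $v\in C(g)$, the permutation $1_Q\times g$ commutes with the transports of $v$, so it preserves each level of $v$. Then $w,w'$ lie in one level of $v$, and hence in different fibers.

If $k\neq l$, let $g$ be any rotation. By Proposition~\ref{tests}(1) some permutation $h$ commutes with $g$ and has $h(\rho)=\rho'$. Then $y_{l,h}$ belongs to $C(g)$ and has $w,w'$ in the same fiber.
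\end{proof}

\begin{prop}\label{local}
We have $\bar q=q$, and there is a bijection $\sigma_x:W\to\bar W$ with $\psi v=\sigma_xv$ for all $v\in F_q(W)$.
\end{prop}

\begin{proof}
Since $|W|>2q$, the small splits correspond bijectively to the $q$-subsets of $W$, and similarly for $\bar W$. By Proposition~\ref{small} there is a bijection $f$ from the $q$-subsets of $W$ to the $\bar q$-subsets of $\bar W$ with $\psi(S_U)=S_{f(U)}$. Distinct $q$-sets $U,V$ are disjoint iff $S_U$ meets $S_V$. So Proposition~\ref{kneser} shows that $\bar q=q$ and that $f$ is induced by a bijection $\sigma_x$.

A $q$-set $U$ is a fiber of $v$ iff $v\in S_U$. So for every $v$, the map $\sigma_x$ takes the fibers of $v$ to those of $\psi v$. By Propositions~\ref{transfer} and~\ref{levels}, it then takes the levels of $v$ to those of $\psi v$.
\end{proof}

By symmetry $\bar p=p$, and for each right vertex $y$ there is a bijection $\tau_y$, from the set of fibers of $y$ to the set of fibers of $\bar y$, that induces $\varphi$ on $N(y)$. We fix one $\sigma_x$ for each left vertex and one $\tau_y$ for each right vertex.

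\section{Patching the bijections together}

We first combine $\sigma_x$ and $\tau_y$ along an edge, and then compare adjacent edges.

\begin{prop}\label{edge}
For each edge $(x,y)$ there are bijections $\pi:P\to\bar P$, $\kappa:Q\to\bar Q$ and $\lambda:R\to\bar R$ with $\sigma_x=\kappa\times\lambda$ and $\tau_y=\pi\times\lambda$.
\end{prop}

\begin{proof}
The map $\sigma_x:Q\times R\to\bar Q\times\bar R$ takes $y$ to $\bar y$, so it has the form $\kappa\times\lambda$. Likewise $\tau_y=\pi\times\lambda'$. Let $\rho\in R$ and $g\in\Perm(R)$. Then $\varphi(x_{\{\rho\}})$ is a special element for the cut $1_{\{\lambda'(\rho)\}}$, and $\psi(y_g)$ is a special element for the permutation $\lambda g\lambda^{-1}$. Since orthogonality is preserved, (\ref{special}) shows that $g$ fixes $\rho$ iff $g$ fixes $\lambda^{-1}\lambda'(\rho)$. This holds for all $g$, and $|R|\geq 3$. So $\lambda'(\rho)=\lambda(\rho)$.
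\end{proof}

Set $\sigma_{x,y}=\pi\times\kappa\times\lambda$. This is a bijection $X\to Y$ that induces $\varphi$ on $N(y)$ and $\psi$ on $N(x)$.

\begin{prop}\label{adjacent}
If $y,y'\in N(x)$, then $\sigma_{x,y}=\sigma_{x,y'}$.
\end{prop}

\begin{proof}
In coordinates $X=P\times W$ for $x$, we have $\sigma_{x,y}=\pi_y\times\sigma_x$ for a bijection $\pi_y:P\to\bar P$. Call $y,y'\in N(x)$ \emph{linked} if the only $c\in\Perm(P)$ for which $c\times 1_W$ fixes each member of $N(y)\cap N(y')$ is the identity. Both $\sigma_{x,y}$ and $\sigma_{x,y'}$ induce $\varphi$ on $N(y)\cap N(y')$. So $\pi_y=\pi_{y'}$ when $y,y'$ are linked, and it suffices to show that the graph of links on $N(x)$ is connected.

The group $\Perm(W)$ is transitive on $N(x)$, and it preserves links because it commutes with $\Perm(P)$. Fix $y$, write $W=Q\times R$, and let $K\leq\Perm(W)$ be the stabilizer of the component of $y$ in the graph of links. We show $K=\Perm(W)$ by finding two kinds of links.

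First let $h\in\Perm(R)$ have order three and let $k\in Q$. For each $i\in P$ we have $x_{i,h}\in N(y)\cap N(y_{k,h})$, and $c\times 1_W$ sends $x_{i,h}$ to $x_{c(i),h}$. For $i\neq j$, the transport from $\{j\}\times R$ to $\{i\}\times R$ is given by $h$ in $x_{i,h}$ and by $h^{-1}$ in $x_{j,h}$. So these elements are distinct, and $y$ is linked to $y_{k,h}$. By (A), $K$ contains $A(\{k\}\times R)$.

Next let $\emptyset\neq U\subsetneq R$. The set $N(y)\cap N(y_U)$ consists of those $u\in F_p(P\times R)$ for which $P\times U$ is a union of fibers. One of $U$ and $R\setminus U$ contains distinct points $\rho_1,\rho_2$. Let $\rho_3$ be a point of the other. Suppose $c(i)=j\neq i$, and let $u$ be the image of $x$ under the transposition of $(j,\rho_1)$ and $(i,\rho_2)$. This transposition preserves $P\times U$, so $u\in N(y)\cap N(y_U)$. The points $(i,\rho_1),(i,\rho_3)$ lie in one level of $u$, while $(j,\rho_1),(j,\rho_3)$ do not. So $c\times 1_W$ moves $u$, and $y$ is linked to $y_U$.

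Thus for distinct $k,l\in Q$, the group $K$ contains the permutation that exchanges $(k,\rho)$ and $(l,\rho)$ for all $\rho\in U$. This is also true for $U=\emptyset$ and $U=R$, since the permutation then fixes $y$. Proposition~\ref{generate} gives $A(W)\leq K$. Taking $U$ to be a singleton shows that $K$ contains a transposition. So $K=\Perm(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
We saw in Section~7 that $\bar p=p$ and $\bar q=q$. By Proposition~\ref{adjacent} and its mirror image, edges with a common vertex give the same bijection $\sigma_{x,y}$. So this bijection is the same for all edges of a component. As it takes $x$ to $\varphi x$ and $y$ to $\psi y$, it induces $(\varphi,\psi)$ on that component.
\end{proof}

\section{Powers of two and the proof of the main theorem}

A horizontal sum of orthomodular posets is their disjoint union with the least elements identified and the greatest elements identified.

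\begin{prop}\label{parity}
Let $|X|=2^m$ with $3\leq m<\infty$. Then $\Fact(X)$ is the horizontal sum of two orthomodular posets $\Fact^+(X)$ and $\Fact^-(X)$. Even permutations of $X$ preserve the summands, and odd permutations exchange them.
\end{prop}

\begin{proof}
Take $X=\{0,1\}^m$. For $0<j<m$ let $e_j$ be the decomposition $\{0,1\}^j\times\{0,1\}^{m-j}$. Both factors have even size, so the stabilizer of $e_j$ consists of even permutations. Each element other than $0,1$ has the form $\sigma e_j$, and we may therefore define its sign to be the sign of $\sigma$.

If $0<x<y<1$, coordinates for $(x,y^\perp)$ give one permutation $\sigma$ with $x=\sigma e_i$ and $y=\sigma e_j$. So $x$ and $y$ have the same sign. The element $e_j^\perp$ is the image of $e_{m-j}$ under a permutation of the $m$ coordinates. Such a permutation is even on $X$, since an exchange of two coordinates is a product of $2^{m-2}$ transpositions. So $x$ and $x^\perp$ have the same sign. The elements of each sign, together with $0$ and $1$, form the required summands.
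\end{proof}

\begin{thm}\label{parttwo}
If $|X|=2^m$ with $4\leq m<\infty$, then each order automorphism of $\Fact(X)$ preserves $\perp$, and $\Aut(\Fact(X))\simeq\Alt(X)\wr C_2$.
\end{thm}

\begin{proof}
Let $\sigma_+,\sigma_-$ be permutations with the same sign. By Proposition~\ref{parity}, acting by $\sigma_+$ on $\Fact^+(X)$ and by $\sigma_-$ on $\Fact^-(X)$ gives an automorphism that preserves $\perp$. The simple group $\Alt(X)$ acts non-trivially, hence faithfully, on each summand. So the even pairs give a group $\Alt(X)\times\Alt(X)$, of index two in the group of all these automorphisms. For a transposition $\tau$, conjugation by the involution $\Gamma(\tau)$ exchanges its two factors. Thus these automorphisms form a group $\Alt(X)\wr C_2$.

Let $\alpha$ be any order automorphism. Then $(\alpha,\alpha^*)$ gives an automorphism of $G_{2,2}(X)$. By Theorem~\ref{rigid} and Proposition~\ref{components}, $\alpha$ agrees with a permutation $\sigma_+$ on the atoms of $\Fact^+(X)$, and with a permutation $\sigma_-$ on the atoms of $\Fact^-(X)$. Their signs agree because $\alpha$ is one-one. So $\alpha$ agrees on all atoms with one of the automorphisms above, and equals it by Proposition~\ref{determine}.
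\end{proof}

\begin{thm}\label{partthree}
If $|X|=8$, then each order automorphism of $\Fact(X)$ preserves $\perp$, and $\Aut(\Fact(X))\simeq(\PGL_3(2)\rtimes C_2)\wr S_{30}$.
\end{thm}

\begin{proof}
By \cite[Section~2]{HH}, $\Fact(X)$ is a horizontal sum of 30 copies of the orthomodular poset $L$ of pairs $(S,T)$ of complementary subspaces of $\mathbb{Z}_2^3$. Here $(S,T)^\perp=(T,S)$, and $(S,T)\leq(S',T')$ iff $S\subseteq S'$ and $T'\subseteq T$. A collineation $g$ of the Fano plane acts on $L$ by $(S,T)\mapsto(gS,gT)$, and a correlation $g$ by $(S,T)\mapsto(gT,gS)$. These maps preserve $\perp$ and form a group $\PGL_3(2)\rtimes C_2$.

The atoms of $L$ are the pairs $(a,A)$ where $a$ is a point not on the line $A$. Such an atom is beneath the coatom $(B,b)$ iff $a\in B$ and $b\in A$. If two atoms differ in both coordinates, a common upper coatom has both $B$ and $b$ determined, so there is at most one. If they share exactly one coordinate, there are two. So the order of $L$ determines the line graph of the graph of non-incident points and lines.

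The latter graph is connected, bipartite and 4-regular, and its vertices correspond to the maximal cliques of its line graph. Hence an order automorphism of $L$ agrees on atoms with a collineation or a correlation. It agrees everywhere, since each element is determined by the atoms beneath it. Connectedness also shows that the 30 copies of $L\setminus\{0,1\}$ are the components of the comparability graph of $\Fact(X)\setminus\{0,1\}$. So each order automorphism permutes these copies, and the result follows.
\end{proof}

Proposition~\ref{size} and Theorems~\ref{partone}, \ref{parttwo} and~\ref{partthree} together prove the Main Theorem.

\section{Concluding remarks}

We finish with the sets that are not large; compare \cite{HH}. If $|X|$ is 1 or a prime, $\Fact(X)$ has at most two elements and only the identity automorphism. If $|X|$ is a product of two primes, $\Fact(X)$ is a horizontal sum of $n\geq 3$ four-element Boolean algebras. Its group of order automorphisms is $S_{2n}$, and those that preserve $\perp$ form the proper subgroup $C_2\wr S_n$. This subgroup has non-trivial center, so it is not isomorphic to $\Perm(X)$. The groups in parts (2) and (3) of the Main Theorem are larger than $\Perm(X)$. So the second and fourth questions of \cite[Section~12]{H18} have the following answers.

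\begin{cor}
Let $X$ be a set with more than one element.
\begin{enumerate}
\item The map $\Gamma$ is an isomorphism iff $X$ is infinite, or $|X|$ has at least three prime factors and is not a power of $2$.
\item Every order automorphism of $\Fact(X)$ preserves $\perp$ iff $|X|$ is not a product of exactly two primes.
\end{enumerate}
\end{cor}

Taking $p=q$ and $\varphi=\psi$ in Theorem~\ref{rigid}, and using Proposition~\ref{components}, gives a statement closer to Uhlhorn's. It involves decompositions of one degree only.

\begin{cor}
Let $p\geq 2$ be an integer. Suppose that $X$ is infinite, or that $p$ is odd and $|X|=p^2r$ for an integer $r\geq 3$. Then each bijection of $F_p(X)$ that preserves orthogonality in both directions is induced by a permutation of $X$.
\end{cor}

The first question of \cite[Section~12]{H18} asks when $\Fact(X)$ and $\Fact(Y)$ are isomorphic. Proposition~\ref{size} settles this when either set is large, and it is trivial in heights zero and one. We have not settled the case of height two, which is a matter of arithmetic.

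\begin{question}
For primes $a,b$, does the number $M(a,b)$ of Section~5 determine the product $ab$?
\end{question}

\end{document}
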